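\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\begin{document}
\title{\bf\Large The Exact Range of Real-Variable Characterizations of Atomic Hardy Spaces on Spaces of Homogeneous Type
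\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30; Secondary 42B25, 30L99.\endgraf
{\it Key words and phrases.} Hardy space, space of homogeneous type, radial maximal function, Littlewood--Paley function, random dyadic cube, snowflake metric.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,d,\mu)$ be an unbounded non-atomic space of homogeneous type, and let $\alpha_X$ be the supremum of all $\alpha$ for which $[\mu(B(x,d(x,y)))]^\alpha$ is equivalent to a metric. We prove that the atomic quasi-norm of exponent $p\in(0,1]$ admits a characterization by a radial maximal function, or by a Littlewood--Paley $g$-function, if and only if $p>1-\alpha_X$. For the non-tangential maximal function and the Lusin area function, the necessary and sufficient condition is $p>1/(1+\alpha_X)$. In particular, the range $p>\omega/(\omega+\eta)$ of He, Han, Li, Liu, Yang and Yuan, where $\omega$ is the upper dimension and $\eta$ the smoothness index of the wavelets, extends to $p>1-\eta/\omega$ for the first two characterizations. These also hold for the Coifman--Weiss space $H^p_\cw(X)$ itself at the endpoint $p=\omega/(\omega+\eta)$. On $\rr^n$, their threshold is $(n-1)/n$ instead of $n/(n+1)$.
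\end{abstract}

\section{Introduction}

Since the work of Fefferman and Stein \cite{FS}, the Hardy space $H^p(\rr^n)$ has been described interchangeably by radial maximal functions, non-tangential maximal functions and square functions. When $p\in(n/(n+1),1]$, it is also generated by atoms whose only cancellation is a vanishing integral. Such atoms make sense on any space of homogeneous type. This article determines, on each such space, the exponents for which they admit the other descriptions.

Let $(X,d,\mu)$ be a \emph{space of homogeneous type}. Thus $d$ is a quasi-metric and, for some $\omega\in(0,\infty)$, the balls $B(x,R):=\{y:\ d(x,y)<R\}$ satisfy
$$0<\mu(B(x,\lambda R))\le C\lambda^\omega\mu(B(x,R))<\infty,\qquad \lambda\ge1.$$
We keep the standing assumptions of \cite{HHLLYY}: balls form a basis of open neighborhoods, $\mu$ is Borel regular, points have measure zero, and $X$ is unbounded, so that $\mu(X)=\infty$. Write $V_R(x):=\mu(B(x,R))$ and $V(x,y):=\mu(B(x,d(x,y)))$. Let $\CL_\alpha(X)$ be the space of all $\phi$ with $|\phi(x)-\phi(y)|\le C[V(x,y)]^\alpha$.

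\begin{definition}
Let $p\in(0,1]$. An \emph{atom} is a function $a$, supported in a ball $B$, with $\|a\|_2\le[\mu(B)]^{1/2-1/p}$ and $\int a\,d\mu=0$. The linear span $H_\fin(X)$ of the atoms consists of all $L^2$ functions with bounded support and integral zero. Its \emph{atomic quasi-norm} is
$$\|f\|_{\CH^p}:=\inf\Big\{\Big(\sum_{i=1}^n|\lambda_i|^p\Big)^{1/p}:\ f=\sum_{i=1}^n\lambda_ia_i,\ a_i\text{ atoms}\Big\}\ \ge\|f\|_p,$$
and $\CH^p(X)$ denotes the completion. The space $H^p_\cw(X)$ of Coifman and Weiss \cite{CW} consists of the sums of atomic series with $\sum_i|\lambda_i|^p<\infty$, taken in $(\CL_{1/p-1}(X))'$ if $p<1$ and in $L^1(X)$ if $p=1$, with the analogous infimum as quasi-norm.
\end{definition}

The elements of $\CH^p(X)$ are also sums of atomic series, and $H^p_\cw(X)$ is the image of $\CH^p(X)$ under a canonical quotient map $J$.

\begin{definition}\label{d:ati}
Integral operators $\{P_k\}_{k\in\zz}$ form an \emph{approximation of the identity} (for short, an ATI) if, for some $\delta\in(0,1)$ and $C,\gamma>0$,
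$$|P_k(x,y)|\le\frac{C}{V_{\delta^k}(x)+V(x,y)}\Big[\frac{\delta^k}{\delta^k+d(x,y)}\Big]^\gamma$$
and $\int P_k(\cdot,y)\,d\mu(y)=1=\int P_k(x,\cdot)\,d\mu(x)$ almost everywhere. The ATI is \emph{regular} if, moreover, $P_k\ge0$, $P_k(x,y)=0$ for $d(x,y)\ge C\delta^k$ and, for some $\epsilon>0$,
$$|P_k(x,y)-P_k(x,y')|\le C[d(y,y')/\delta^k]^\epsilon/V_{\delta^k}(x).$$
With $D_k:=P_{k+1}-P_k$ and $\theta>0$, define
\begin{gather*}
\CM^+f:=\sup_k|P_kf|,\qquad \CM_\theta f(x):=\sup_k\sup_{y\in B(x,\theta\delta^k)}|P_kf(y)|,\\
g(f):=\Big(\sum_k|D_kf|^2\Big)^{1/2},\qquad
\CS_\theta f(x):=\Big(\sum_k\frac1{V_{\theta\delta^k}(x)}\int_{B(x,\theta\delta^k)}|D_kf|^2\,d\mu\Big)^{1/2}.
\end{gather*}
\end{definition}

Coifman and Weiss \cite[p.~642]{CW} asked how much geometry a radial maximal function characterization requires. On normal spaces and for $p$ near $1$, Mac\'ias and Segovia \cite{MS2} treated the grand maximal function and Uchiyama \cite{U} the radial one. Yang and Zhou \cite{YZ} reached $p>\omega/(\omega+1)$ on metric spaces with reverse doubling. He, Han, Li, Liu, Yang and Yuan \cite{HHLLYY} removed all additional geometric assumptions. They characterized $H^p_\cw(X)$ by each of the four functions above for
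\begin{equation}\label{e:old}
p\in(\omega/(\omega+\eta),1],
\end{equation}
where $\eta$ is the H\"older exponent of the wavelets of Auscher and Hyt\"onen \cite{AH}. The largest ranges that we know of have the form $p>\omega/(\omega+\operatorname{ind}(X,d))$, where $\operatorname{ind}(X,d)$ is the supremum of all $\epsilon$ such that $d^\epsilon$ is equivalent to a metric. They are due to Alvarado and Mitrea \cite{AM} on Ahlfors regular spaces, and to Zhu, Alvarado, Yan, Yang and Yuan \cite{ZAYYY} under reverse doubling. None of these ranges reaches $p=n/(n+1)$ on $\rr^n$.

We show that the problem is governed by the index
$$\alpha_X:=\sup\{\alpha>0:\ V^\alpha\text{ is pointwise equivalent to a metric on }X\}\in(0,\infty].$$
It is at least $\eta/\omega$ and at least $\operatorname{ind}(X,d)/\omega$, and it equals $1/n$ on $\rr^n$. Our main result, Theorem \ref{t:main}, states that $\CH^p(X)$ can be characterized
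\begin{align}
&\text{by $\CM^+$, or by $g$,}&&\text{if and only if}\quad p>1-\alpha_X;\label{e:A}\\
&\text{by $\CM_\theta$, or by $\CS_\theta$,}&&\text{if and only if}\quad p>1/(1+\alpha_X).\label{e:B}
\end{align}
Inside these ranges we construct a regular ATI that works. Outside them, endpoints included, no ATI gives even a uniform bound on atoms. Thus the ranges are exact on every individual space. Whenever $\alpha_X<\infty$, the range \eqref{e:A} is strictly larger than all those recalled above. The sufficiency in \eqref{e:B} is essentially known, since one may apply \cite{AM,ZAYYY} to the measure distance; here it is obtained with kernels at the scales of $d$.

We also prove that $\CH^p(X)=H^p_\cw(X)$ whenever $V^{1/p-1}$ is equivalent to a metric. Hence $H^p_\cw(X)$ itself is always characterized by $\CM^+$ and by $g$ at the missing endpoint of \eqref{e:old}. For smaller $p$ the two spaces may agree or differ. For example, $H^p_\cw(\rr^n)=\{0\}$ when $p<n/(n+1)$, which is why we work with the completion. Our kernels depend on $p$, and we claim no regularity in their first variable.

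The gap between \eqref{e:A} and \eqref{e:B} has a simple source. The average of an atom on the unit cube of $\rr^n$ over a cube of side $2^k\gg1$ vanishes unless the boundary of the large cube meets the small one. As a function of the center, its $p$-th power has integral $O(2^{k(n-1)-knp})$, which is summable for $p>(n-1)/n$. On $X$, we replace translated cubes by random dyadic cubes and let the point $x$ select the random parameter. For the converse estimate, we use a dyadic system adapted to the given function in place of a Calder\'on reproducing formula.

Several ingredients have precedents. Random cubes with small boundaries, and their expectations, come from \cite{AH,HT}. Averaging dyadic $H^1$ norms over grids goes back to Davis \cite{D}; see also \cite{T,CLW}. Cubes whose boundaries are small for a prescribed measure appear in David and Mattila \cite{DM}. The exponent $(n-1)/n$ is familiar from the Haar system in Besov spaces; see \cite{O}. The last step of Section \ref{s:sharp} is a version of Laakso's criterion for snowflake metrics; see \cite{TW}.

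Section \ref{s:cubes} constructs the cubes and the kernels. Section \ref{s:char} states the main theorem and proves the characterizations, and Section \ref{s:sharp} proves that the ranges cannot be enlarged. Section \ref{s:rel} realizes $\CH^p(X)$ as the space of all generalized functions with radial maximal function in $L^p(X)$, and compares it with $H^p_\cw(X)$.

As for notation, $A\ls B$ means $A\le CB$ with $C$ independent of the functions, points and scales involved, and $A\sim B$ means $A\ls B\ls A$. The ball $\lambda B$ is the concentric dilate of $B$, and $\CM$ is the Hardy--Littlewood maximal operator. We use freely that $V(x,y)\sim V(y,x)\ls V(x,z)+V(z,y)$.

\section{Random dyadic cubes and approximations of the identity}\label{s:cubes}

We first compare $\alpha_X$ with the usual indices.

\begin{lemma}\label{l:index}
If $\epsilon=\eta$ or $0<\epsilon<\operatorname{ind}(X,d)$, then $V^{\epsilon/\omega}$ is equivalent to a metric.
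\end{lemma}

\begin{proof}
Each ball $B$ of radius $R$ has a function $\chi_B\le\psi_B\le\chi_{CB}$ with $|\psi_B(x)-\psi_B(y)|\ls[d(x,y)/R]^\epsilon$. For $\epsilon=\eta$ this is \cite[Corollary 4.2]{AH}; otherwise use a metric equivalent to $d^\epsilon$. Put $\sigma(x,y):=\sup_B[\mu(B)]^{\epsilon/\omega}|\psi_B(x)-\psi_B(y)|$. If $x$ or $y$ lies in $CB$, then $\mu(B)\ls\max\{1,R/d(x,y)\}^\omega V(x,y)$. Hence $\sigma\ls V^{\epsilon/\omega}$. The choice $B=B(x,d(x,y)/C)$ gives the converse.
\end{proof}

By \cite[Theorem 2]{MS1}, some power of $d$ is equivalent to a metric. Passing to this metric preserves the classes of ATIs and regular ATIs, and changes $V$, atoms and apertures only by constants. Our kernels will serve all apertures. So we \emph{assume from now on that $d$ is a metric}. By doubling, there is $c_0>0$ such that
\begin{equation}\label{e:rd}
V_{4R}(y)\ge(1+c_0)V_R(y)\quad\text{if some $y'$ satisfies }2R\le d(y,y')<3R,
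\end{equation}
because then $B(y',R)\subset B(y,4R)\setminus B(y,R)$.

\subsection{Random dyadic cubes}

Let $\delta\in(0,1/100]$. For $k\in\zz$, fix an enumerated maximal $\delta^k$-separated set $Z_k$, and let $\CZ$ be the disjoint union of these sets. For $z\in Z_k$, write $|z|:=k$, $B_z:=B(z,\delta^k)$ and $v_z:=\mu(B_z)$. For $u\in Z_{k+1}$, fix $\hat u\in Z_k$ with $u\in B_{\hat u}$. Iterating $u\mapsto\hat u$ assigns to each $w\in Z_j$ points $w^{(i)}\in Z_i$, $i\le j$, with $w^{(j)}=w$ and $d(w,w^{(i)})<2\delta^i$.

\begin{lemma}\label{l:cut}
Let $0<\beta<\alpha_X$ and $\kappa>0$. If $\delta$ is small enough, then there are Borel functions $\psi_z:X\to[0,1]$, $z\in\CZ$, such that, for every $k$ and $z\in Z_k$,
\begin{enumerate}
\item $\max_{z'\in Z_k}\psi_{z'}\equiv1$, and $\psi_z$ vanishes outside $\frac{11}8B_z$ and on $\frac18B_{z'}$ for $z'\in Z_k\setminus\{z\}$;
\item the oscillation of $\psi_z$ on $20B_u$ is at most $\kappa(v_u/v_{\hat u})^\beta$ for each $u\in Z_{k+1}$.
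\end{enumerate}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\delta$. Choose $\alpha>\beta$ and a metric $\sigma\sim V^\alpha$. Put $R:=\delta^k$. The sets $O_z:=B_z\setminus\bigcup_{z'\in Z_k\setminus\{z\}}\frac12B_{z'}$ cover $X$. If $d(y,O_z)\ge R/4$, then $\sigma(y,O_z)\gs v_z^\alpha$. So, for a large constant $C$,
\begin{equation}\label{e:phi}
\phi_z(y):=\max\{0,\,1-Cv_z^{-\alpha}\sigma(y,O_z)\}
\end{equation}
equals $1$ on $O_z$, and vanishes outside $\frac54B_z$ and on $\frac14B_{z'}$ for $z'\ne z$.

Call two points equivalent if a finite chain with steps shorter than $20\delta R$ joins them. The equivalence classes are open. Let $\iota$ map each class of diameter at most $R/8$ to one of its points, and be the identity on the other classes. Then $\psi_z:=\phi_z\circ\iota$ satisfies (i).

The ball $20B_u$ lies in the class of $u$. If this class has diameter at most $R/8$, the oscillation in (ii) is zero. Otherwise it is $\ls(v_u/v_{\hat u})^\alpha$. In that case a chain leads from $u$ out of $B(u,R/16)$, so \eqref{e:rd} applies at $u$ to all radii between $20\delta R$ and $R/32$. Thus $v_u/v_{\hat u}\ls\delta^c$ for some $c>0$, and (ii) follows for small $\delta$.
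\end{proof}

Let $N$ bound the number of points of $Z_k$ in a ball of radius $3\delta^k$. Both $N$ and an upper bound for $v_u/v_{\hat u}$ can be taken independent of $\delta$. Given $\beta\in(0,\alpha_X)$, we may therefore fix $\kappa$ so that
$$6N^2\kappa\le1\qquad\text{and}\qquad q_u:=N\kappa(v_u/v_{\hat u})^\beta\le1/4,$$
and then fix $\delta$ as in Lemma \ref{l:cut}. Constants may now depend on $\delta$. In particular, $v_u\sim v_{\hat u}$ and $\inf_uq_u>0$.

Equip $\Omega:=(0,1)^\CZ$ with the product $\PP$ of Lebesgue measures. The coordinates $t_z$, $z\in Z_k$, of $t\in\Omega$ are said to have \emph{level} $k$. Let $\pi_k^t(y)$ be the first $z\in Z_k$ with $\psi_z(y)>t_z$. Put $\Pi^t_{k,l}:=\pi^t_k\circ\dots\circ\pi^t_{l-1}$ for $l>k$, and let $\Pi^t_{k,k}$ be the identity. Then $d(y,\Pi^t_{k,l}y)<2\delta^k$. For $z\in Z_k$, define the \emph{cube}
$$Q^t_z:=\{y:\ \Pi^t_{k,l}y=z\text{ for all large }l\}.$$
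It depends only on the levels $\ge k$, and Lemma \ref{l:cut}(i) gives $\frac1{10}B_z\subset Q_z^t\subset2B_z$.

We say that $u\in Z_{k+1}$ is \emph{cut by} $z\in Z_k$ if $\inf_{20B_u}\psi_z\le t_z<\sup_{20B_u}\psi_z$. This forces $\hat u\in3B_z$. We call $u$ \emph{cut} if it is cut by some $z$. This event depends only on level $k$ and has probability at most $q_u$. If $u$ is not cut, then $\pi_k^t$ is constant on $20B_u$. For $z\in Z_k$, define
$$\partial^tz:=\{w\in\CZ:\ |w|\ge k,\ w^{(k)}\in20B_z,\text{ and $w^{(i)}$ is cut whenever }k<i\le|w|\}.$$
This set contains $z$ and lies in $22B_z$. By independence of the levels, for $w\in Z_j\cap22B_z$ with $j\ge k$,
\begin{equation}\label{e:prob}
\PP(w\in\partial^tz)\le\prod_{i=k+1}^jq_{w^{(i)}}\ls4^{k-j}(v_w/v_z)^\beta\ls4^{k-j}.
\end{equation}

\begin{lemma}\label{l:K}
Let $z\in Z_k$, $j\ge k$ and $w\in Z_j\setminus\partial^tz$. Then the equality $\Pi^t_{k,l}y=z$ holds either for all, or for none, of the pairs $y\in10B_w$, $l\ge j$. In particular, $\chi_{Q_z^t}$ is constant on $10B_w$.
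\end{lemma}

\begin{proof}
For these pairs and $k\le i\le j$, we have $\Pi^t_{i,l}y\in14B_{w^{(i)}}$. If $w^{(k)}\notin20B_z$, the equality never holds. Otherwise some $w^{(i)}$ with $k<i\le j$ is not cut, and then $\pi^t_{i-1}\Pi^t_{i,l}y$ does not depend on $(y,l)$.
\end{proof}

Call $t$ \emph{admissible} if $\sum_{w\in\partial^tz}v_w<\infty$ for every $z$. By \eqref{e:prob}, almost every $t$ is admissible. For such $t$, the Borel--Cantelli lemma and Lemma \ref{l:K} show that $\Pi^t_{k,l}y$ is eventually constant in $l$ for almost every $y$. Hence, up to null sets, $\{Q_z^t\}_{z\in Z_k}$ partitions $X$, and $Q_z^t$ is the union of its \emph{children} $Q_u^t$, where $u\in Z_{k+1}$ and $\pi^t_ku=z$. We denote by $E_k^t$ the conditional expectation onto this partition.

\subsection{Dyadic cubes adapted to given functions}

\begin{lemma}\label{l:adapt}
Let $r\in(0,1]$ with $1-r\le\beta$. Let $h_j\ge0$, $j\in\zz$, satisfy $\sum_{j\ge k}2^{-j}h_j\in L^1_{\rm loc}(X)$ for every $k$. Then there is an admissible $s\in\Omega$ such that, for all $k$ and $z\in Z_k$,
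\begin{align}
\sum_{w\in\partial^sz}v_w^{r-1}\int_{60B_w}h_{|w|}\,d\mu&\ls v_z^{r-1}\sum_{j\ge k}2^{k-j}\int_{100B_z}h_j\,d\mu,\label{e:ad1}\\
\sum_{w\in Z_j\cap\partial^sz}v_w&\ls(2/3)^{j-k}v_z\qquad(j\ge k).\label{e:ad2}
\end{align}
The constants do not depend on $\{h_j\}$.
\end{lemma}

\begin{proof}
Let $a$ be either of the functions $a_1(w):=v_w^{r-1}\int_{60B_w}h_{|w|}\,d\mu$ and $a_2(w):=(3/2)^{|w|}v_w$. For $u\in Z_k$, put
$$a^\sharp(u):=\sum_{j\ge k}2^{k-j}\sum_{w\in Z_j,\ w^{(k)}=u}(v_w/v_u)^\beta a(w).$$
Here $(v_w/v_u)^\beta\ls(v_w/v_u)^{1-r}\ls1$. So bounded overlap gives
\begin{equation}\label{e:sharp}
a_1^\sharp(u)\ls v_u^{r-1}\sum_{j\ge k}2^{k-j}\int_{62B_u}h_j\,d\mu,\qquad a_2^\sharp(u)\ls(3/2)^kv_u.
\end{equation}
Also $a^\sharp(u)=a(u)+\frac12A(u)$, where $A(u):=\sum_{\hat w=u}(v_w/v_u)^\beta a^\sharp(w)$.

Fix $z\in Z_k$. For $u\in Z_k\cap3B_z$, consider the sum of $a^\sharp(w)$ over those $w$ with $\hat w=u$ that are cut by $z$. It depends only on $t_z$, and its mean is at most $\kappa A(u)$. There are at most $2N$ pairs $(a,u)$. By Markov's inequality, there is a value $s_z$ for which each of these sums is at most $3N\kappa A(u)$. For $s:=(s_z)_{z\in\CZ}$ and every $u$, we obtain
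$$a(u)+\sum_{\hat w=u,\ w\text{ cut}}a^\sharp(w)\le a(u)+3N^2\kappa A(u)\le a^\sharp(u).$$
Iteration yields $\sum_{w\in\partial^sz}a(w)\le\sum_{u\in Z_k\cap20B_z}a^\sharp(u)$. Now \eqref{e:sharp} gives \eqref{e:ad1} and \eqref{e:ad2}, and the latter implies admissibility.
\end{proof}

\subsection{Construction of the kernels}

Let $\Lambda\subset\zz$, and let $\EE_\Lambda$ denote integration in the coordinates with level in $\Lambda$. For $f\in L^1_{\rm loc}(X)$, put
$$\varphi_z^t:=\EE_\Lambda\chi_{Q_z^t},\qquad\mu_z(t):=\int\varphi^t_z\,d\mu\sim v_z,\qquad m_z(t):=\frac1{\mu_z(t)}\int f\varphi_z^t\,d\mu.$$

\begin{lemma}\label{l:sample}
There are Borel maps $\xi_k:X\to Z_k\times\Omega$, $k\in\zz$, such that
\begin{enumerate}
\item $\xi_k(x)=(z,t)$ implies $x\in31B_z$;
\item the image of $\mu$ under $\xi_k$ equals $\mu_z(t)\,d\PP(t)$ on each $\{z\}\times\Omega$;
\item if $z\in Z_k$ and $u\in Z_{k+1}\cap21B_z$, then the image of $\mu$ under $(\xi_k,\xi_{k+1})$ is $\gs v_z\,\PP\otimes\PP$ on $(\{z\}\times\Omega)\times(\{u\}\times\Omega)$.
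\end{enumerate}
\end{lemma}

\begin{proof}
Take Borel partitions $\{C_w\}_{w\in Z_k}$ with $\frac12B_w\subset C_w\subset B_w$. The matrix $\EE\mu(C_w\cap Q^t_z)$, $w,z\in Z_k$, has row sums $\mu(C_w)$, column sums $\EE\mu_z$, and diagonal entries $\gs v_z$. Add $c\min\{v_w,v_z\}$ to each off-diagonal entry with $d(w,z)<30\delta^k$, and subtract from each diagonal entry the total added to its row. For small $c>0$, the resulting matrix $n(w,z)$ has the same row and column sums. It is $\gs v_z$ if $d(w,z)<30\delta^k$, and zero otherwise.

Next we define functions $U_k:X\to[0,1]$ through their binary digits. Enumerate the pairs $(k,i)\in\zz\times\mathbb N$. At the step $(k,i)$, consider the countable partition generated by all earlier digits and by the sets $C_w$ with $|w|\in\{k-1,k,k+1\}$. Since $\mu$ is non-atomic, we may let the $i$-th digit of $U_k$ equal $1$ on exactly half of each piece. Then $(U_k,U_{k+1})$ is uniformly distributed in $[0,1]^2$ on each non-null set $C_w\cap C_u$ with $w\in Z_k$ and $u\in Z_{k+1}$.

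On $C_w$, $w\in Z_k$, let $\xi_k:=\Psi_w\circ U_k$, where the Borel map $\Psi_w$ carries Lebesgue measure to the probability measure that equals
$$\frac{n(w,z)}{\mu(C_w)}\,\frac{\mu_z(t)}{\EE\mu_z}\,d\PP(t)\quad\text{on }\{z\}\times\Omega.$$
Then (i) and (ii) hold. For (iii), restrict $\mu$ to $C_u$ and note that $d(w,z)<23\delta^k$ whenever $C_w$ meets $C_u$.
\end{proof}

We define
\begin{equation}\label{e:P}
P_k(x,y):=\varphi^t_z(y)/\mu_z(t),\quad\text{that is,}\quad P_kf(x):=m_z(t),\qquad\text{where }(z,t)=\xi_k(x).
\end{equation}

\begin{proposition}\label{p:ati}
The kernels \eqref{e:P} form an ATI. It is regular if $\Lambda=L\zz$ with $L\in\mathbb N$.
\end{proposition}

\begin{proof}
We have $0\le P_k(x,\cdot)\ls\chi_{B(x,33\delta^k)}/V_{\delta^k}(x)$ and $P_k1=1$. By Lemma \ref{l:sample}(ii), $\int P_k(x,y)\,d\mu(x)=\sum_z\PP(y\in Q^t_z)=1$ for almost every $y$. If $d(y,y')<\delta^j$ with $j\ge k$, choose $w\in Z_j$ with $y\in B_w$. When $\Lambda=L\zz$, Lemma \ref{l:K} gives
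$$|\varphi^t_z(y)-\varphi^t_z(y')|\le\EE_\Lambda\chi_{\{w\in\partial^tz\}}\le4^{1-(j-k)/L},$$
which is the required H\"older estimate.
\end{proof}

Finally we expand the cubes of one system in terms of the random ones. Fix an admissible $s$ and a finite set $F\subset Z_k$. For $j\ge k$ and $u\in Z_{j+1}$, let
\begin{equation}\label{e:eps}
F_j:=\{w\in Z_j:\ \Pi^s_{k,j}w\in F\},\qquad\epsilon_u(t):=\chi_{F_j}(\pi_j^su)-\chi_{F_j}(\pi_j^tu).
\end{equation}

\begin{lemma}\label{l:expand}
Let $F=\{z\}$. Then $\epsilon_u\equiv0$ unless $\hat u\in\partial^sz$. For $f\in L^1_{\rm loc}(X)$ and almost every $t$,
\begin{equation}\label{e:expand}
\int_{Q_z^s}f\,d\mu=\mu_zm_z+\sum_{j\ge k}\sum_{u\in Z_{j+1}}(\EE_\Lambda\epsilon_u)\,\mu_um_u.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{l:K}, since $\pi_j^su,\pi^t_ju\in3B_{\hat u}$. For admissible $t$, put $A_j:=\bigcup_{w\in F_j}Q^t_w\subset4B_z$. Then $A_k=Q_z^t$ and $\chi_{A_{j+1}}-\chi_{A_j}=\sum_{u\in Z_{j+1}}\epsilon_u\chi_{Q^t_u}$. By Lemma \ref{l:K}, the symmetric difference of $A_j$ and $Q_z^s$ is essentially covered by the cubes $Q_w^t$ with $w\in Z_j\cap\partial^sz$, so its measure tends to $0$. Integrate against $f$ and apply $\EE_\Lambda$, using dominated convergence. The expectations factor because $\epsilon_u$ depends only on level $j$ and $Q_u^t$ only on higher levels.
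\end{proof}

\section{Maximal function and Littlewood--Paley characterizations}\label{s:char}

The following is the main result of this article.

\begin{theorem}\label{t:main}
Let $p\in(0,1]$ and $\theta>0$. Let either $T\in\{\CM^+,g\}$ and $\alpha:=1-p$, or $T\in\{\CM_\theta,\CS_\theta\}$ and $\alpha:=1/p-1$. Then the following are equivalent:
\begin{enumerate}
\item $\alpha<\alpha_X$;
\item for some regular ATI, $\|Tf\|_p\sim\|f\|_{\CH^p}$ for all $f\in H_\fin(X)$;
\item for some ATI, $\sup\{\|Ta\|_p:\ a\text{ is an atom}\}<\infty$.
\end{enumerate}
\end{theorem}

The equivalence in (ii) extends to $\CH^p(X)$ by continuity. Clearly (ii) implies (iii), and Section \ref{s:sharp} shows that (iii) implies (i). That (i) implies (ii) follows, on choosing $\beta\in(\alpha,\alpha_X)$, from Proposition \ref{p:ati} and Propositions \ref{p:upper} and \ref{p:lower} below. In the rest of this section, $P_k$ is given by \eqref{e:P}.

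\subsection{Estimates for atoms}

\begin{lemma}\label{l:L2}
The operators $\CM^+$, $\CM_\theta$, $g$ and $\CS_\theta$ are bounded on $L^2(X)$.
\end{lemma}

\begin{proof}
The first two are dominated by $\CM$, and $\|\CS_\theta f\|_2\sim\|g(f)\|_2$ by Fubini's theorem. Fix $s$ satisfying \eqref{e:ad2}, and let $h:=(E^s_{j+1}-E^s_j)f$. These martingale differences are orthogonal and add up to $f$. By Young's inequality for sequences, it suffices to prove
\begin{equation}\label{e:ao}
\|(P_k-E_k^s)h\|_2^2\ls(2/3)^{|j-k|}\|h\|_2^2.
\end{equation}

Let $j<k$. Then $E_k^sh=h$ is a combination of the functions $\chi_{Q^s_z}$, $z\in Z_{j+1}$. The function $(P_k-I)\chi_{Q_z^s}$ is bounded by $1$ and supported in $35B_z$. If $k\ge j+2$, Lemma \ref{l:K} shows that it vanishes on $B_w$ for every $w\in Z_{k-1}\setminus\partial^sz$. By \eqref{e:ad2}, it is nonzero only on a set of measure $\ls(2/3)^{k-j}v_z$. Bounded overlap gives \eqref{e:ao}.

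Let $j\ge k$. Then $E_k^sh=0$, and $h$ has integral zero on each $Q_w^s$, $w\in Z_j$. For $z\in Z_k$, Lemma \ref{l:K} and the Cauchy--Schwarz inequality give
$$\Big|\int_{Q^t_z}h\,d\mu\Big|^2\ls v_z\sum_{w\in Z_j\cap\partial^tz}\int_{Q_w^s}|h|^2\,d\mu.$$
By Lemma \ref{l:sample}(ii), Jensen's inequality and \eqref{e:prob}, we conclude that
$$\|P_kh\|_2^2\ls\sum_{z\in Z_k}v_z^{-1}\,\EE\Big|\int_{Q^t_z}h\,d\mu\Big|^2\ls4^{k-j}\|h\|_2^2.$$
This proves \eqref{e:ao}.
\end{proof}

\begin{proposition}\label{p:upper}
We have $\|Tf\|_p\ls\|f\|_{\CH^p}$ on $H_\fin(X)$ in each of the following cases:
\begin{enumerate}
\item $T\in\{\CM^+,g\}$, $\beta>1-p$, and $\Lambda=\emptyset$ or $\Lambda=L\zz$ with $L$ large;
\item $T\in\{\CM_\theta,\CS_\theta\}$, $\beta>1/p-1$ and $\Lambda=\zz$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $f$ is an atom on a ball $B$. Choose $j$ and $w\in Z_j$ with $B\subset2B_w$ and $\mu(B)\sim v_w$. By Lemma \ref{l:L2} and H\"older's inequality, $\int_{CB_w}(Tf)^p\,d\mu\ls1$ for any fixed $C$. If $C$ is large, only the functions $P_kf$ with $k<j$ contribute to $Tf$ outside $CB_w$. For $k<j$ and $z\in Z_k$, the cancellation of $f$ and Lemma \ref{l:K} give
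$$|m_z|\ls v_w^{1-1/p}v_z^{-1}Y_z,\qquad Y_z:=\EE_\Lambda\chi_{\{w\in\partial^tz\}}.$$
Moreover, $Y_z=0$ except for the boundedly many $z\in Z_k$ with $w\in22B_z$.

In case (i), take $L$ so large that $(\inf_uq_u)^{-1/L}\le2$. Independence and \eqref{e:prob} give
$$\EE Y_z^p\le\prod_{\substack{k<i\le j\\ i-1\notin\Lambda}}q_{w^{(i)}}\ls2^{k-j}(v_w/v_z)^\beta.$$
By Lemma \ref{l:sample}(ii), $\|P_kf\|_p^p\ls\sum_z(v_w/v_z)^{p-1}\EE Y_z^p\ls2^{k-j}$. Since $Tf\le2\sum_{k<j}|P_kf|$ outside $CB_w$, the claim follows.

In case (ii), \eqref{e:prob} gives $|P_kf|\ls4^{k-j}[V_{\delta^k}(w)]^{-1/p}\chi_{B(w,35\delta^k)}$. Outside $CB_w$, therefore,
$$Tf\ls\sum_{k<j}4^{k-j}[V_{\delta^k}(w)]^{-1/p}\chi_{B(w,C\delta^k)},$$
and the right side has $L^p$ quasi-norm $\ls1$.
\end{proof}

\subsection{The converse estimates}

We use two published inequalities. The first is the Fefferman--Stein inequality \cite[Theorem 1.2]{GLY}: $\CM$ is bounded on $L^a(X;\ell^b)$ for $1<a,b<\infty$. The second is the Burkholder--Gundy inequality for regular filtrations \cite[Chapter 2]{W}: if each child cell has at least a fixed fraction of the measure of its parent, then the maximal function and the square function of a martingale starting at $0$ have comparable $L^p$ quasi-norms for every $p\in(0,\infty)$. The next lemma adapts the classical atomic decomposition of martingales.

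\begin{lemma}\label{l:mart}
Let $s$ be admissible and $p\in(0,1]$.
\begin{enumerate}
\item Let $(f_k)_{k\in\zz}$ be a martingale for $\{E^s_k\}$ with $f^*:=\sup_k|f_k|\in L^p(X)$. Then $f_k=\sum_i\lambda_iE_k^sa_i$, uniformly on bounded sets for each $k$, where $\sum_i|\lambda_i|^p\ls\|f^*\|_p^p$ and all $a_i$ and $E_k^sa_i$ are atoms.
\item For $f\in H_\fin(X)$, we have $\|f\|_{\CH^p}\ls\|\sup_k|E^s_kf|\|_p\ls\|S^sf\|_p$, where $S^sf:=(\sum_k|E^s_{k+1}f-E_k^sf|^2)^{1/2}$.
\end{enumerate}
The constants do not depend on $s$.
\end{lemma}

\begin{proof}
(i) For $l\in\zz$, let $\tau_l(x)$ be the least $k$ such that $|f_{k+1}|>2^l$ on some child of the level $k$ cube containing $x$, and $\tau_l(x):=\infty$ if there is none. Such cubes have measure $\ls2^{-lp}\|f^*\|_p^p$. Hence $\tau_l>-\infty$ and, on a fixed cube of level $k$, $\tau_l>k$ for large $l$. The set $\{\tau_l<\infty\}$ is a disjoint union of stopping cubes and has measure $\ls\mu(\{f^*>2^l\})$.

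The stopped martingale $f_{\min\{k,\tau_l\}}$ is bounded by $2^l$; let $G_l$ be its limit. The function $G_{l+1}-G_l$ vanishes off $\{\tau_l<\infty\}$. On each stopping cube $Q$ it has integral zero, so its restriction to $Q$ is $C2^l[\mu(Q)]^{1/p}$ times an atom. The same is true after applying $E^s_k$. Since $f_k=\sum_lE^s_k(G_{l+1}-G_l)$ and $\sum_l2^{lp}\mu(\{f^*>2^l\})\ls\|f^*\|_p^p$, (i) follows.

(ii) Let $f_k:=E_k^sf$, and assume that $f^*\in L^p(X)$. The number of level $k$ cubes on which $f$ is not almost everywhere zero is finite and cannot increase as $k$ decreases. So it is constant for $k\le k_0$, say. Then $f$ has the same integral $c$ over all ancestors $Q'$ of such a cube of level $k_0$. Since $f^*\ge|c|/\mu(Q')$ on $Q'$, $\mu(Q')\to\infty$ and $p\le1$, we must have $c=0$.

Thus $f_k=0$ for $k\le k_0$, and all stopping cubes lie in one ball. Moreover, $\sum_i\lambda_ia_i=f$ almost everywhere, and
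$$\sum_i|\lambda_ia_i|\ls\sum_l2^l\chi_{\{\tau_l<\infty\}}\ls\CM f\in L^2(X).$$
Hence a sufficiently remote tail of the series is an arbitrarily small multiple of a single atom. This proves the first inequality. For the second, apply the Burkholder--Gundy inequality to $f-E_k^sf$ on each cube of level $k$, add, and let $k\to-\infty$.
\end{proof}

\begin{proposition}\label{p:lower}
Let $\beta>1-p$, $\Lambda\subset\zz$ and $T\in\{\CM^+,\CM_\theta,g,\CS_\theta\}$. Then $\|f\|_{\CH^p}\ls\|Tf\|_p$ for all $f\in H_\fin(X)$.
\end{proposition}

\begin{proof}
Fix $r\in(0,p)$ with $1-r\le\beta$.

\emph{Case 1) Maximal functions.} It suffices to treat $\CM^+$. Apply Lemma \ref{l:adapt} with $h_j:=G:=(\CM^+f)^r$ for all $j$. By Lemma \ref{l:sample}(i) and (ii),
\begin{equation}\label{e:moment}
\EE|\mu_um_u|^r\ls v_u^{r-1}\int_{31B_u}G\,d\mu.
\end{equation}
Take $r$-th powers and expectations in \eqref{e:expand}, and use \eqref{e:ad1}. This gives
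$$\Big|\int_{Q_z^s}f\,d\mu\Big|^r\ls\sum_{w\in\partial^sz}v_w^{r-1}\int_{60B_w}G\,d\mu\ls v_z^{r-1}\int_{100B_z}G\,d\mu.$$
Hence $\sup_k|E^s_kf|\ls(\CM G)^{1/r}$. Lemma \ref{l:mart}(ii) and the boundedness of $\CM$ on $L^{p/r}(X)$ finish this case.

\emph{Case 2) Square functions.} Apply Lemma \ref{l:adapt} with $h_j:=|D_jf|^r\ls(\CM f)^r$. For $w\in Z_j$, let $o_w$ be the sum of $|m_u-m_w|$ over $u\in(Z_j\cup Z_{j+1})\cap20B_w$. We claim that
\begin{equation}\label{e:osc}
\EE o_w^r\ls v_w^{-1}\int_{60B_w}h_j\,d\mu.
\end{equation}
Let $u\in Z_{j+1}\cap21B_w$, and let $t,t',t''$ be independent. By Lemma \ref{l:sample}(iii), $\EE|m_w(t)-m_u(t')|^r\ls v_w^{-1}\int_{31B_w}h_j\,d\mu$. Passing from $m_w(t)$ to $m_u(t)$ through $m_u(t')$ and $m_w(t'')$ gives the same bound for $\EE|m_w(t)-m_u(t)|^r$. For $u\in Z_j\cap20B_w$, compare both $m_u$ and $m_w$ with $m_{u'}$, where $u'\in Z_{j+1}$ and $w\in B_{u'}$. This proves \eqref{e:osc}.

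Let $z\in Z_k$. If $\hat u=w\in\partial^sz$, then $|m_u-m_z|\le o_z+\sum_{i=k}^{|w|}o_{w^{(i)}}$. Here $w^{(i)}\in\partial^sz$ and $w\in\partial^sw^{(i)}$. Subtract from \eqref{e:expand} its version for the function $1$, multiplied by $m_z$. Using \eqref{e:ad2}, we obtain
$$\Big|\int_{Q_z^s}f\,d\mu-m_z\,\mu(Q_z^s)\Big|\ls v_zo_z+\sum_{w'\in\partial^sz}o_{w'}\sum_{w\in\partial^sw'}v_w\ls\sum_{w\in\partial^sz}v_wo_w.$$
Apply this to $Q_z^s$ and to each child $Q_u^s$, and note that $|m_u-m_z|\le o_z$. Take $r$-th powers and expectations. By \eqref{e:osc} and \eqref{e:ad1}, on $Q^s_z$,
\begin{equation}\label{e:diff}
|E^s_{k+1}f-E_k^sf|^r\ls\sum_{j\ge k}2^{k-j}v_z^{-1}\int_{100B_z}h_j\,d\mu\ls\sum_{j\ge k}2^{k-j}\CM h_j.
\end{equation}
Young's inequality in $\ell^{2/r}$ and the Fefferman--Stein inequality in $L^{p/r}(X;\ell^{2/r})$ give $\|S^sf\|_p\ls\|g(f)\|_p$.

Finally, let $\widetilde h_j(x)$ be the $(r/2)$-th power of the average of $|D_jf|^2$ over $B(x,\theta\delta^j)$. Fubini's theorem and H\"older's inequality give $\int_{100B_z}h_j\,d\mu\ls\int_{(100+\theta)B_z}\widetilde h_j\,d\mu$ for $j\ge k$. So $\CM h_j$ may be replaced by $\CM\widetilde h_j$ in \eqref{e:diff}, and $\|S^sf\|_p\ls\|\CS_\theta f\|_p$. Lemma \ref{l:mart}(ii) completes the proof.
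\end{proof}

\begin{remark}
The range $p>1-\alpha_X$ also admits a characterization by random Haar expansions: if $\beta>1-p$, then $\|f\|^p_{\CH^p}\sim\EE\|S^tf\|_p^p$ on $H_\fin(X)$. One direction is Lemma \ref{l:mart}(ii). The other is the proof of Proposition \ref{p:upper}(i), because $\|S^tf\|_2=\|f\|_2$ and $\EE\|E_k^tf\|_p^p=\|P_kf\|_p^p$ when $\Lambda=\emptyset$.
\end{remark}

\section{Sharpness of the ranges}\label{s:sharp}

In this section we prove that (iii) implies (i) in Theorem \ref{t:main}. Now $\{P_k\}$ is an arbitrary ATI satisfying (iii), with its own $\delta$. Since $\alpha_X>0$, we may assume that $p<1$. Put $K_l:=P_l$ if $T$ is a maximal function, and $K_l:=D_l$ otherwise.

Consider a chain $y_0,\dots,y_n$ with $y_0\ne y_n$ and distinct consecutive points. Let
$$e_i:=\chi_{B(y_i,\rho)}/V_\rho(y_i),\qquad f_i:=e_i-e_{i-1},$$
where $\rho>0$ is sufficiently small in terms of the chain. Then
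\begin{equation}\label{e:dipole}
\|Tf_i\|_p^p\ls\|f_i\|_{\CH^p}^p\ls[V(y_{i-1},y_i)]^{1-p}.
\end{equation}
Indeed, around each of the two points, pass from the radius $d(y_{i-1},y_i)$ down to $\rho$ through balls whose measures decrease by factors between $2$ and a fixed constant, the last factor being allowed to be smaller. The difference of the normalized indicators of consecutive balls $B'\subset B$ is $C[\mu(B)]^{1/p-1}$ times an atom, and the same holds for the two largest balls. Summing a geometric series gives \eqref{e:dipole}.

For a large constant $C_0$, let $\mathcal V$ be the finite set of all $v\in2^\zz$ with
$$C_0\max_iV(y_{i-1},y_i)\le v\le V(y_0,y_n)/C_0.$$

\begin{lemma}\label{l:local}
If $C_0$ is large enough, independently of the chain, then for every $v\in\mathcal V$ and every point $y$ of the chain there are $l\in\zz$ and a measurable set $E\subset B(y,C\delta^l)$ such that
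$$\mu(E)\sim V_{\delta^l}(y)\sim v,\qquad\operatorname{diam}E<\theta\delta^l,\qquad\sum_i|K_lf_i|\gs1/v\quad\text{on }E.$$
\end{lemma}

\begin{proof}
Let $k$ be the largest integer with $V_{\delta^k}(y)\ge v$, so that $V_{\delta^k}(y)\sim v$. One endpoint $y'$ of the chain satisfies $V(y,y')\gs C_0v$. Let $e$ and $e'$ be the functions $e_i$ at $y$ and $y'$. We may assume that $\rho<\delta^k$. Since $\int P_ke\,d\mu=1$, the size condition gives a constant $A\ge2$ such that $\int_B|P_ke|\,d\mu\ge1/2$, where $B:=B(y,A\delta^k)$. It also gives $\|P_le\|_\infty\ls1/V_{\delta^l}(y)$ for $l\le k$.

Let $M\in\mathbb N$, and let $C_0$ be large in terms of $A$ and $M$. Then $d(y,y')\ge4A\delta^{k-M}$. Let $\delta^k\le R\le\delta^{k-M}$. A step of length at least $R$ with an end in $B(y,2R)$ would satisfy $V(y_{i-1},y_i)\gs v$, which is excluded. So the chain meets $B(y,3R)\setminus B(y,2R)$. By \eqref{e:rd}, $V_{\delta^{k-M}}(y)\gs\delta^{-cM}v$ with constants independent of $M$. We may thus fix $M$ so that $\int_B|P_{k-M}e|\,d\mu\le1/4$.

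For either choice of $K_l$, some $l\in[k-M,k]$ now satisfies $\int_B|K_le|\,d\mu\ge1/(4M)$ and $\|K_le\|_\infty\ls1/v$. Hence $|K_le|\ge c/v$ on a subset of $B$ of measure at least $cv$, where $c>0$ is independent of $C_0$. On $B$ we also have $|K_le'|\ls1/V(y,y')\ls1/(C_0v)$. For large $C_0$, it follows that $\sum_i|K_lf_i|\ge|K_l(e-e')|\ge c/(2v)$ on that subset. Cover $B$ by boundedly many balls of radius $\theta\delta^l/3$, and let $E$ be the largest part of the subset lying in one of them.
\end{proof}

Every $x\in E$ satisfies $V(y,x)\ls v$. So there is a constant $C_1$ such that, for fixed $v$, chain points with mutual $V$-distances at least $C_1v$ have disjoint sets $E$. Let $N_v\ge1$ be the largest number of such points, and let $\mathcal E_v$ be a corresponding family of $N_v$ sets.

\begin{lemma}\label{l:chain}
We have $\sum_{v\in\mathcal V}N_vv^\alpha\ls\sum_i[V(y_{i-1},y_i)]^\alpha$.
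\end{lemma}

\begin{proof}
Let first $T\in\{\CM^+,g\}$ and $F:=\sum_iTf_i$. By Lemma \ref{l:local}, $\mu(\{F\ge c/v\})\gs N_vv$. Hence
$$\sum_vN_vv^{1-p}\ls\sum_vv^{-p}\mu(\{F\ge c/v\})\ls\|F\|_p^p\le\sum_i\|Tf_i\|_p^p,$$
and \eqref{e:dipole} applies.

Let now $T\in\{\CM_\theta,\CS_\theta\}$. If $F\ge0$, $\|F\|_p=1$ and $E\in\mathcal E_v$, then $\inf_EF\ls v^{-1/p}$. Therefore
$$\sum_v\sum_{E\in\mathcal E_v}v^{1/p}\inf_EF\ls\int\sum_{v\in2^\zz}\min\{v^{1/p-1}F,\,v^{-1}\}\,d\mu\ls\int F^p\,d\mu=1.$$
By homogeneity, the left side is $\ls\|F\|_p$ for every $F\ge0$. Since $\operatorname{diam}E<\theta\delta^l$, we have $\inf_ETf_i\gs v^{-1}\int_E|K_lf_i|\,d\mu$, and so $\sum_i\inf_ETf_i\gs1/v$. Taking $F=Tf_i$ and adding gives $\sum_vN_vv^{1/p-1}\ls\sum_i\|Tf_i\|_p$. Again \eqref{e:dipole} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, {\rm(iii)}$\Rightarrow${\rm(i)}]
Every chain satisfies $\sum_i[V(y_{i-1},y_i)]^\alpha\gs[V(y_0,y_n)]^\alpha$. Indeed, if $\mathcal V\ne\emptyset$, use its largest element in Lemma \ref{l:chain}; if $\mathcal V=\emptyset$, a single step is already that large. Thus the infimum of $\sum_i[V(y_{i-1},y_i)+V(y_i,y_{i-1})]^\alpha$ over chains with given endpoints defines a metric $\sigma\sim V^\alpha$. It remains to raise the exponent.

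Write $\ell:=\sigma(y_0,y_n)$ and $\sigma_i:=\sigma(y_{i-1},y_i)$. For $v\in\mathcal V$, the numbers $\sigma(y_0,y_i)$ move from $0$ to $\ell$ by increments $\ls v^\alpha$. Hence $N_vv^\alpha\gs\ell$, and Lemma \ref{l:chain} gives $\sum_i\sigma_i\gs\ell\,\#\mathcal V$. The cardinality $\#\mathcal V$ tends to infinity as $\max_i\sigma_i/\ell\to0$. So there is $\epsilon\in(0,1/2)$ such that, for every chain,
\begin{equation}\label{e:long}
\max_i\sigma_i\le2\epsilon\ell\quad\Longrightarrow\quad\sum_i\sigma_i\ge5\ell.
\end{equation}

Choose $q>1$ with $\epsilon^{q-1}\ge1/2$. We show by induction on $n$ that $\sum_i\sigma_i^q\ge(\epsilon\ell)^q$. This is clear if some $\sigma_i\ge\epsilon\ell$. Otherwise, split the chain greedily into $m$ consecutive pieces whose endpoints have $\sigma$-distance in $[\epsilon\ell,2\epsilon\ell)$, and a remainder whose endpoints have distance less than $\epsilon\ell$. Applying \eqref{e:long} to the chain of these endpoints gives $(2m+1)\epsilon\ge5$, so $m\epsilon\ge2$. Each piece has fewer than $n$ steps because $2\epsilon<1$. By induction,
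$$\sum_i\sigma_i^q\ge m(\epsilon^2\ell)^q\ge2\epsilon^{q-1}(\epsilon\ell)^q\ge(\epsilon\ell)^q.$$
Taking the infimum over chains shows that $V^{q\alpha}$ is equivalent to a metric. Hence $\alpha<\alpha_X$, and Theorem \ref{t:main} is proved.
\end{proof}

\begin{remark}
An inequality $\|Tf\|_p\ls\|f\|_{H^p_\cw(X)}$ also implies (iii). So the conditions \eqref{e:A} and \eqref{e:B} are necessary for $H^p_\cw(X)$ as well. The grand maximal function and the $g_\lambda^*$-function of \cite{HHLLYY} dominate a non-tangential maximal function and an area function, respectively. They therefore fail to characterize either space when $p\le1/(1+\alpha_X)$.
\end{remark}

\section{Relationship between $\CH^p(X)$, $H^{+,p}(X)$ and $H^p_\cw(X)$}\label{s:rel}

Throughout this section, $p\in(0,1]$, $1-p<\beta<\alpha_X$, and $P_k$ is given by \eqref{e:P} with $\Lambda=\emptyset$.

\subsection{The radial maximal Hardy space}

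A \emph{generalized function} is a family $\nu=(\nu_z)_{z\in\CZ}$ of complex random variables on $\Omega$, modulo null sets, such that, for $z\in Z_k$, $\nu_z$ depends only on the levels $\ge k$ and
$$\nu_z(t)=\sum_{u\in Z_{k+1},\ \pi^t_ku=z}\nu_u(t)\quad\text{almost surely}.$$
We identify $f\in L^1_{\rm loc}(X)$ with the family $\int_{Q_z^t}f\,d\mu$. Extending \eqref{e:P}, put $P_k\nu(x):=\nu_z(t)/\mu(Q_z^t)$, where $(z,t)=\xi_k(x)$. This is well defined almost everywhere by Lemma \ref{l:sample}(ii). Let $H^{+,p}(X)$ be the space of all $\nu$ with $\|\CM^+\nu\|_p<\infty$. Since $v_z^{1-p}\EE|\nu_z|^p\ls\|\CM^+\nu\|_p^p$, convergence in $H^{+,p}(X)$ implies convergence of each $\nu_z$ in probability. By Fatou's lemma, $H^{+,p}(X)$ is complete.

\begin{theorem}\label{t:gen}
The inclusion of $H_\fin(X)$ extends to an isomorphism of $\CH^p(X)$ onto $H^{+,p}(X)$. Thus a generalized function $\nu$ is the sum of an atomic series if and only if $\CM^+\nu\in L^p(X)$.
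\end{theorem}

\begin{proof}
By Propositions \ref{p:upper} and \ref{p:lower}, only surjectivity remains. Let $\nu\in H^{+,p}(X)$. Choose $r\in(0,p)$ with $1-r\le\beta$, and take $s$ from Lemma \ref{l:adapt} with $h_j:=G:=(\CM^+\nu)^r$. Put $b_z:=v_z^{r-1}\int_{100B_z}G\,d\mu$. As in \eqref{e:moment}, and by \eqref{e:ad1},
\begin{equation}\label{e:b}
\EE|\nu_z|^r+\sum_{\hat u\in\partial^sz}\EE|\nu_u|^r\ls b_z.
\end{equation}

Write $\nu(F):=\sum_{w\in F}\nu_w$. In the notation \eqref{e:eps},
\begin{equation}\label{e:tel}
\nu(F_{l+1})-\nu(F_l)=\sum_{u\in Z_{l+1}}\epsilon_u\nu_u.
\end{equation}
For $F=\{z\}$, Lemma \ref{l:expand} and \eqref{e:b} show that $\nu(F_l)$ converges almost surely. Since $\nu(F_l)$ depends only on the levels $\ge l$, Kolmogorov's zero--one law shows that the limit is a constant $c_z$. We have $|c_z|^r\ls b_z$, and $c_z$ is the sum of the $c_u$ over the children $Q_u^s$ of $Q_z^s$. Hence
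$$f_k:=\sum_{z\in Z_k}c_z\chi_{Q_z^s}/\mu(Q_z^s)$$
is a martingale with $f^*\ls(\CM G)^{1/r}\in L^p(X)$. Decompose it by Lemma \ref{l:mart}(i). As $j\to\infty$, $E_j^sa_i\to a_i$ in $L^2$ within a fixed ball, and hence in $\CH^p(X)$. By dominated convergence, $f_j\to\sum_i\lambda_ia_i$ in $H^{+,p}(X)$. It now suffices to show that $\int_{Q^t_z}f_j\,d\mu\to\nu_z(t)$ in probability for each $z\in Z_k$.

Fix $j\ge k$ and $t$. Put $F:=\{w\in Z_j:\ \Pi^t_{k,j}w=z\}$ and $W:=Z_j\cap\partial^tz$. By Lemma \ref{l:K},
$$\Big|\int_{Q^t_z}f_j\,d\mu-\sum_{w\in F}c_w\Big|\le\sum_{w\in W}|c_w|.$$
Let $t'$ be independent of $t$. By \eqref{e:tel}, $\sum_{w\in F}c_w-\nu(F)(t')=\sum_{l\ge j}\sum_{u\in Z_{l+1}}\epsilon_u(t')\nu_u(t')$ almost surely. If $\epsilon_u(t')\ne0$, then $\Pi^s_{j,l}$ maps the two points $\pi_l^su$ and $\pi_l^{t'}u$, in some order, to points $w\in F$ and $w'\in10B_w\setminus F$. Lemma \ref{l:K} gives both $w\in W$ and $\hat u\in\partial^sw$. Thus, by \eqref{e:b} and \eqref{e:prob},
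$$\EE_{t,t'}\Big|\int_{Q^t_z}f_j\,d\mu-\nu(F)(t')\Big|^r\ls\sum_{w\in Z_j}\PP(w\in\partial^tz)\,b_w\ls4^{k-j}v_z^{r-1}\int_{122B_z}G\,d\mu\to0.$$
Finally, $\nu(F)(t')=\nu_z(t'')$ almost surely, where $t''$ agrees with $t$ at the levels below $j$ and with $t'$ at the others. Approximating $\nu_z$ in probability by functions of finitely many coordinates shows that $\nu_z(t'')\to\nu_z(t)$ in probability as $j\to\infty$. Therefore $\nu=\sum_i\lambda_ia_i$.
\end{proof}

\subsection{The Coifman--Weiss space}

\begin{theorem}\label{t:cw}
Let $p\in(0,1]$ and $p>1-\alpha_X$. If $p<1$, assume that, for some $R_0>0$, $V^{1/p-1}$ is equivalent to a metric on each ball of radius $R_0$, with uniform constants. Then $J$ is injective, so that $\CH^p(X)=H^p_\cw(X)$. In particular, $H^p_\cw(X)$ is characterized by $\CM^+$ and by $g$, for some regular ATI, whenever $p\in[\omega/(\omega+\eta),1]$.
\end{theorem}

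\begin{proof}
By Theorem \ref{t:gen}, a series that converges in $\CH^p(X)$, and converges to $0$ in $L^1_{\rm loc}(X)$, has sum $0$ in $\CH^p(X)$. This settles the case $p=1$. Let $p<1$, $\alpha:=1/p-1$, and let $f=\sum_i\lambda_ia_i$ satisfy $Jf=0$.

Let $3\delta^k\le R_0$. For $z\in Z_k$, define $\phi_z$ by \eqref{e:phi} on $B(z,R_0)$, using the metric given there, and by $0$ elsewhere. Then $\|\phi_z\|_{\CL_\alpha(X)}\ls v_z^{-\alpha}$. Let $G_z^t$ be the set of all $y$ for which $z$ is the first point of $Z_k$ with $\phi_z(y)>t_z$. These sets partition $X$, and $\frac14B_z\subset G_z^t\subset\frac54B_z$. Let $A_k^t$ be the corresponding conditional expectation.

If $\|h\|_{L^\infty(\PP)}\le1$, the increments of $\Phi:=\EE[h\chi_{G_z^t}]$ are bounded by the sum of those of the $\phi_{z'}$, $z'\in Z_k\cap3B_z$. So $\|\Phi\|_{\CL_\alpha(X)}\ls v_z^{-\alpha}$. Taking the supremum over $h$ gives $\EE|\int_{G^t_z}a_i\,d\mu|\ls v_z^{-\alpha}$. Hence $\sum_i\lambda_i\int_{G^t_z}a_i\,d\mu$ converges absolutely in $L^1(\PP)$. Its pairing with $h$ is $\langle Jf,\Phi\rangle=0$, so its sum vanishes. Thus, almost surely, $\sum_i\lambda_iA_k^ta_i=0$ uniformly on bounded sets.

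We claim that $\EE\|A_k^ta\|_{\CH^p}^p\ls1$ for every atom $a$ on a ball $B=B(x,R)$. If $R\ge\delta^k$, then $A^t_ka$ is a bounded multiple of an atom. If $R<\delta^k$, put $v:=V_{\delta^k}(x)$. Then $A_k^ta=0$ unless $B$ meets two of the sets $G_z^t$, an event of probability $\ls[\mu(B)/v]^\alpha$. In all cases $\|A_k^ta\|_{\CH^p}^p\ls[v/\mu(B)]^{1-p}$. Since $\alpha\ge1-p$, the claim follows.

Consequently, $\sum_i\lambda_iA_k^ta_i$ converges almost surely in $\CH^p(X)$, and its sum is $0$ by the first paragraph. Therefore
$$\|f\|_{\CH^p}^p\le\sum_i|\lambda_i|^p\,\EE\|a_i-A_k^ta_i\|_{\CH^p}^p.$$
For fixed $i$, approximation by Lipschitz functions shows that $A_k^ta_i\to a_i$ in $L^2$ as $k\to\infty$, uniformly in $t$ and with supports in a fixed ball. Dominated convergence gives $f=0$.

The last assertion follows from Lemma \ref{l:index} and Theorem \ref{t:main}, because $1-p<1/p-1\le\eta/\omega\le\alpha_X$ for $p\in[\omega/(\omega+\eta),1)$.
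\end{proof}

\begin{remark}
We end with three examples. In each, the upper bound for $\alpha_X$ comes from subdividing a long segment.
\begin{enumerate}
\item On $\rr^n$, $\alpha_X=1/n$. The atomic quasi-norm has a radial maximal function characterization exactly when $p>(n-1)/n$. The space $H^p_\cw(\rr^n)$ has one whenever it is nonzero, that is, for all $p\in[n/(n+1),1]$. At $p=n/(n+1)$ it has no non-tangential one.
\item On $\rr$ with any doubling measure, $V(x,y)\sim\mu([x,y])$ for $x<y$, so $\alpha_X=1$. Thus \eqref{e:A} covers all $p\in(0,1]$, whereas the range \eqref{e:old} can be arbitrarily short.
\item Let $X:=\zz+K$, where $K\subset[0,1/2]$ is a scaled middle-thirds Cantor set and each translate carries its natural probability measure. Again $\alpha_X=1$, and $V$ is equivalent to an ultrametric on small balls. So $H^p_\cw(X)$ itself has a radial maximal function characterization for every $p\in(0,1]$, but a non-tangential one only for $p>1/2$.
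\end{enumerate}
\end{remark}

\end{document}
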